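# A short proof of the Morales–Quy theorem on lengths of generalized fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morales and Quy proved that the polynomial type of an unmixed module equals its polynomial type of generalized fractions. We deduce this from the injectivity of one explicit multiplication map. The argument is elementary, and it replaces the constant $2^{d-2}$ in their main inequality by the optimal constant $d-1$.

## 1. Introduction

Let $(R,\mathfrak m)$ be a Noetherian local ring and $M$ a finitely generated $R$-module of dimension $d$. We assume $d\ge1$, the case $d=0$ being trivial. For a system of parameters $\underline x=x_1,\dots,x_d$ of $M$, the *limit closure* is the increasing union
$$L=\bigcup_{n\ge0}\big((x_1^{n+1},\dots,x_d^{n+1})M:_M(x_1\cdots x_d)^n\big).$$
The quotient $M/L$ is isomorphic to the module of generalized fractions $M(1/(x_1,\dots,x_d,1))$ of Sharp and Hamieh [SH]. Put
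$$I(\underline x)=\ell(M/(\underline x)M)-e(\underline x;M),\qquad J(\underline x)=e(\underline x;M)-\ell(M/L).$$

Write $\underline x^{\underline n}=x_1^{n_1},\dots,x_d^{n_d}$. The least degrees of polynomials in $\underline n$ bounding $I(\underline x^{\underline n})$ and $J(\underline x^{\underline n})$ from above do not depend on $\underline x$ ([C92, Theorem 2.3], [CHL, Theorem 4.4]). They are denoted by $p(M)$ and $pf(M)$. The zero polynomial has degree $-\infty$, and the zero ring has dimension $-\infty$.

Let $\mathfrak a(M)=\prod_{i<d}\operatorname{Ann}H^i_{\mathfrak m}(M)$. Call $M$ *unmixed* if $\dim R/\mathfrak p=d$ for all $\mathfrak p\in\operatorname{Ass}M$.

**Theorem 1** (Morales–Quy [MQ, Theorem 3.7]). *If $R$ is a quotient of a Cohen–Macaulay local ring and $M$ is unmixed, then*
$$pf(M)=p(M)=\dim R/\mathfrak a(M).$$

### Previous work

The formula for $p(M)$ is due to Cuong [C91], for rings with a dualizing complex. Minh [Mi] proved $pf(M)\le p(M)$, and Cuong and Nhan [CN] treated the case $pf(M)\le0$.

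The contribution of [MQ] is the inequality $p(M)\le pf(M)$. It is deduced from the estimate $I\le2^{d-2}J$ for *C-systems of parameters* [MQ, Proposition 3.6]. That estimate is proved by induction on $d$, using:

- the splitting theorem for local cohomology of Cuong and Quy [CQ];
- the finiteness of $H^1_{\mathfrak m}(M)$;
- a theorem from [CQ] that $M/x_1M$ is unmixed up to a submodule of finite length;
- cohomological formulas for $I$ and $J$ in dimension two.

Ma, Quy and Smirnov [MQS, Theorem 9] later gave a simpler proof of a special case: an unmixed quotient of a Cohen–Macaulay ring with $J=0$ is Cohen–Macaulay. Their proof also uses hyperplane sections and local cohomology. I know of no other proof of the full theorem.

### What is new

Following Schenzel [S], put
$$\mathfrak b(N)=\bigcap\operatorname{Ann}\big(0:_{N/(z_1,\dots,z_{k-1})N}z_k\big),$$
where $z_1,\dots,z_k$ runs over all parts of systems of parameters of a finitely generated module $N$. Call a system of parameters $\underline x$ of $M$ *admissible* if
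$$x_i\in\mathfrak b\big(M/(x_{i+1},\dots,x_d)M\big)\qquad(1\le i\le d).$$
C-systems are defined by the same condition with $\mathfrak b^3$ in place of $\mathfrak b$, so they are admissible.

**Theorem 2.** *Let $R$ be any Noetherian local ring and $\underline x$ an admissible system of parameters of $M$.*

*(a) If $x_d$ is a nonzerodivisor on $M$, for instance if $M$ is unmixed, then $I(\underline x)\le(d-1)J(\underline x)$.*

*(b) In all cases, $J(\underline x)\le(d-1)I(\underline x)$.*

Both constants are optimal (§6). The main point is the proof of (a) in §3. Multiplication by $x_d$ embeds a module of length $I$ into a quotient of $d-1$ copies of a module of length $J$. This replaces the induction on dimension and all four ingredients listed above.

Part (b) is included only to avoid quoting Minh's theorem. A reader willing to quote it, as [MQ] does, can skip §4.

The proof of Theorem 2 uses only the basic properties of the multiplicity symbol [BH, §4.7]. It is nonnegative and symmetric in the $x_i$, it vanishes on a module killed by one of the $x_i$, and
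$$e(x_1,\dots,x_d;M)=e(x_2,\dots,x_d;M/x_1M)-e(x_2,\dots,x_d;0:_Mx_1).\tag{0}$$
For the empty sequence, the symbol is the length.

## 2. Admissible systems

The lemmas of this section are variants of familiar facts, and we prove them from the definition. Lemma 3 uses a standard manipulation of $d$-sequences, Lemma 4 is known for C-systems [CQ], and Lemma 5 is Huneke's intersection property of $d$-sequences [H].

A *parameter* on a module $N$ of positive dimension is an element of $\mathfrak m$ outside all primes of maximal dimension in $\operatorname{Supp}N$. If $z$ is a parameter on $N$, the definition of $\mathfrak b$ gives
$$\mathfrak b(N)\subseteq\mathfrak b(N/zN).\tag{1}$$
If $y$ and $z$ are parameters on $N$, possibly equal, then so is $zy$. Hence, if $y\in\mathfrak b(N)$, then for $v\in N$,
$$zyv=0\ \Longrightarrow\ yv=0.\tag{2}$$
In particular, $0:_Ny^n=0:_Ny$ for all $n\ge1$.

**Lemma 3.** *Let $y,z$ be part of a system of parameters of $N$, with $y\in\mathfrak b(N)$. Put $T_n=0:_{N/y^nN}z$. Then $\operatorname{Ann}T_1\subseteq\operatorname{Ann}T_n$ and $\ell(T_n)\le\ell(T_1)$ for all $n\ge1$.*

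*Proof.* Let $n\ge2$ and $A=0:_Nz$. Then $yA=0$. By (2) we have $A\cap yN=0$, so $A$ embeds in $T_1$. It therefore suffices to show that the well-defined map
$$A\oplus(T_1/A)\longrightarrow T_n,\qquad(a,\bar u)\longmapsto a+y^{n-1}u+y^nN,$$
is surjective. Suppose $zw=y^nv$. By (1) and (2), applied to $N/zN$, we have $yv=zu$ for some $u\in N$. Then $u$ represents an element of $T_1$, and $w-y^{n-1}u\in A$. ∎

**Lemma 4.** *If $\underline x$ is admissible, so is $\underline x^{\underline n}$ for all $n_1,\dots,n_d\ge1$.*

*Proof.* It suffices to replace one element $y=x_l$ by $y^n$. The conditions with index at least $l$ clearly persist.

For $j<l$, put $M'=M/(x_i: i>j,\ i\ne l)M$. Then $y\in\mathfrak b(M')$ by (1). The modules $M'/yM'$ and $M'/y^nM'$ have the same systems of parameters. For each part $z_1,\dots,z_k$ of such a system, apply Lemma 3 with $N=M'/(z_1,\dots,z_{k-1})M'$ and $z=z_k$. This gives
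$$x_j\in\mathfrak b(M'/yM')\subseteq\mathfrak b(M'/y^nM'),$$
which is the condition with index $j$. ∎

**Lemma 5.** *Let $x_1,\dots,x_s$ be an admissible system of parameters of $N$, and let $1\le i\le s$. If $w\in(x_1,\dots,x_s)N$ and $x_iw\in(x_1,\dots,x_{i-1})N$, then $w\in(x_1,\dots,x_{i-1})N$.*

*Proof.* For $i-1\le j\le s$, put $N_j=N/(x_1,\dots,x_{i-1},x_{j+1},\dots,x_s)N$. By hypothesis, $w$ vanishes in $N_{i-1}$.

Suppose $j\ge i$ and $w$ vanishes in $N_{j-1}=N_j/x_jN_j$. In $N_j$ we can then write $w=x_jv$, and $x_ix_jv=0$. Both $x_i$ and $x_j$ are parameters on $N_j$, and $x_j\in\mathfrak b(N_j)$ by (1). So $w$ vanishes in $N_j$ by (2). The case $j=s$ is the assertion. ∎

## 3. Proof of Theorem 2(a)

Write $I=I(\underline x)$, $J=J(\underline x)$ and $y=x_d$. Let $P_i=(x_1,\dots,x_i)$, with $P_0=0$, and put
$$P=P_{d-1},\qquad Q=P_d,\qquad U=PM:_My,\qquad B=U+yM.$$

**Step 1: $\ell(U/PM)=I$ and $\ell(M/B)=e(\underline x;M)$.**

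The element $y\in\mathfrak b(M)$ kills each module $0:_{M/P_{i-1}M}x_i$. So repeated use of (0) gives
$$e(\underline x;M)=e(y;M/PM)=\ell(M/QM)-\ell(U/PM).$$
This is the first equality. By (1) and (2), applied to $M/PM$, we have $U\cap QM=PM$. Thus $B/QM\cong U/PM$, which gives the second.

**Step 2: $B\subseteq L$ and $yU\subseteq PL$.**

Every coefficient of a relation $\sum_{j=1}^dx_ju_j=0$ in $M$ lies in $L$. Indeed, multiplying the relation by $\prod_{k\ne i}x_k$ shows that
$$x_1\cdots x_d\,u_i\in(x_1^2,\dots,x_d^2)M.$$
For $u\in U$, write $yu=\sum_{i<d}x_iu_i$. Then $u$ and all the $u_i$ lie in $L$. Since also $yM\subseteq L$, both inclusions follow.

Steps 1 and 2 show that $\ell(L/B)=J$, and that multiplication by $y$ defines a map
$$\mu:\ U/PM\longrightarrow PL/PB.$$

**Step 3: $\mu$ is injective.**

The following computation is modelled on the Huneke–Valla argument that $d$-sequences are of linear type.

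Let $u\in U$ satisfy $yu\in PB=PU+yPM$. Since $yU\subseteq PM$, the relation
$$y^2u\in P_iPM+y^2PM\tag{3}$$
holds for $i=d-1$. Suppose it holds for some $i\ge1$, and write
$$y^2u=x_iw+w',\qquad w\in PM,\quad w'\in P_{i-1}PM+y^2PM.$$
Then $x_iw\in P_{i-1}M+y^2M$. By Lemma 4, the system $x_1,\dots,x_{d-1}$ is admissible on $M/y^2M$. So Lemma 5 gives $w\in P_{i-1}M+y^2M$. As $x_i\in P$, it follows that (3) holds for $i-1$.

At $i=0$ we obtain $y^2u\in y^2PM$. Since $y$ is a nonzerodivisor, $u\in PM$. Hence $\mu$ is injective.

**Conclusion.** The $d-1$ generators of $P$ give a surjection $(L/B)^{d-1}\to PL/PB$. Therefore
$$I=\ell(U/PM)\le\ell(PL/PB)\le(d-1)\,\ell(L/B)=(d-1)J.\qquad∎$$

## 4. Proof of Theorem 2(b)

Keep the notation $I,J,Q$. For some $n\ge2$, the module $L/QM$ is the kernel of
$$(x_1\cdots x_d)^{n-1}:\ M/QM\longrightarrow M/(x_1^n,\dots,x_d^n)M.$$
This map factors as $\varphi_1\circ\dots\circ\varphi_d$, where
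$$\varphi_i=x_i^{n-1}:\ N_i/x_iN_i\to N_i/x_i^nN_i,\qquad N_i=M/(x_1,\dots,x_{i-1},x_{i+1}^n,\dots,x_d^n)M.$$
By Lemma 4 and (1), $x_i\in\mathfrak b(N_i)$. So $\ker\varphi_i$ is the image of $0:_{N_i}x_i^{n-1}=0:_{N_i}x_i$.

In the definition of $N_i$, lower the exponent of $x_l$ from $n$ to $1$, successively for $l=d,\dots,i+1$. No step decreases the length of the kernel of $x_i$. To see this, let $N$ be the quotient of $M$ by the $d-2$ elements with indices other than $i$ and $l$, taken with their current exponents. Then $x_l\in\mathfrak b(N)$ by (1), and Lemma 3 applies with $y=x_l$ and $z=x_i$.

With $M_i=M/(x_k:k\ne i)M$, we conclude that
$$\ell(\ker\varphi_i)\le\ell(0:_{M_i}x_i)=\ell(M/QM)-e(x_i;M_i)\le I,$$
because $e(x_i;M_i)\ge e(\underline x;M)$ by (0) and symmetry. Summing over $i$ gives $I+J=\ell(L/QM)\le dI$. ∎

## 5. Proof of Theorem 1

The functions $I$ and $J$ are unchanged by completion. Since $R$ is a quotient of a Cohen–Macaulay ring, $\widehat M$ is unmixed [BH, Theorem 2.1.15]. So, to prove $pf(M)=p(M)$, we may assume that $R$ is complete.

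Admissible systems then exist, by the usual construction of $p$-standard systems [C95]. For a finitely generated module $N$ of positive dimension, local duality gives $\dim R/\mathfrak a(N)<\dim N$, and $\mathfrak a(N)\subseteq\mathfrak b(N)$ by [S, Satz 2.4.5]. By prime avoidance, $\mathfrak b(N)$ contains a parameter on $N$. We can therefore choose $x_d,\dots,x_1$ in turn.

For this system, Lemma 4 and Theorem 2 give
$$I(\underline x^{\underline n})\le(d-1)J(\underline x^{\underline n}),\qquad J(\underline x^{\underline n})\le(d-1)I(\underline x^{\underline n})$$
for all $\underline n$. Hence $pf(M)=p(M)$.

The remaining equality does not involve generalized fractions, and we quote it as [MQ] does. Cuong's theorem [C91, Theorem 1.2] states that $p(M)=\dim R/\mathfrak a(M)$ when $R$ has a dualizing complex. For the original ring $R$ it gives $p(M)=\dim\widehat R/\mathfrak a(\widehat M)$.

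To return to $R$, we use the fact [NQ] that over a quotient of a Cohen–Macaulay local ring,
$$\operatorname{Att}_{\widehat R}H^i_{\mathfrak m}(M)=\bigcup_{\mathfrak p\in\operatorname{Att}_RH^i_{\mathfrak m}(M)}\operatorname{Ass}(\widehat R/\mathfrak p\widehat R).$$
The minimal attached primes of an Artinian module are the minimal primes of its annihilator. Hence $\dim\widehat R/\mathfrak a(\widehat M)=\dim R/\mathfrak a(M)$. ∎

## 6. Complements

**The constants are optimal.** Let $R=k[[t_1,\dots,t_d]]$ with $d\ge2$. In both examples below, $M$ has exactly one nonzero local cohomology module in degrees less than $d$, and it is isomorphic to $k$. So $\mathfrak m=\mathfrak a(M)\subseteq\mathfrak b(M)$. By (1), every system of parameters is admissible, and every one contained in $\mathfrak m^3$ is a C-system.

- Let $M=\mathfrak m$, and let $Q=(\underline x)$ be any parameter ideal. The relations $x_ix_j-x_jx_i=0$ give $Q\subseteq L$, as in Step 2. Also $L\subseteq Q$, because $\underline x$ is $R$-regular. Put $e=\ell(R/Q)=e(\underline x;M)$. Then $\ell(M/QM)=e+d-1$ and $\ell(M/L)=e-1$. Thus $I=d-1$ and $J=1$, so (a) is sharp even for C-systems.
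- Let $M=R^d/R(t_1,\dots,t_d)$ and $\underline x=t_1,\dots,t_d$. Then $e(\underline x;M)=d-1$ and $\ell(M/\mathfrak mM)=d$. The defining relation puts every generator of $M$ in $L$. Thus $I=1$ and $J=d-1$, so (b) is sharp.

**Modules that are not unmixed.** Let $R$ be a quotient of a Cohen–Macaulay local ring, and let $T$ be the largest submodule of $M$ of dimension less than $d$. After completing, choose an admissible system $\underline x$. Some parameter on $M$ kills $T$, so $x_d\in\mathfrak b(M)$ kills $T$. It follows from the definition that the limit closure of $\underline x^{\underline n}$ in $M$ is the preimage of its limit closure in $M/T$. The multiplicities of $M$ and $M/T$ also agree. Hence
$$pf(M)=pf(M/T)=p(M/T),$$
which is [MQ, Corollary 3.8].
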